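\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\centerline{\bf The Moduli Space of All Klein Foams on a Topological Foam}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

Costa, Gusein-Zade and Natanzon proved that the Klein foams with a fixed topological type of the canonical morphism form a connected space $\R^n/\Mod$. We describe the space obtained when only the topological foam is fixed. It is non-empty and connected for every normal foam. If the foam has at least two patches, one of which is stable, the space is homeomorphic to $\ell^2_f/\Mod$. Here $\ell^2_f=\bigcup_n\R^n$ has the Euclidean metric, and $\Mod$ is the mapping class group of the foam, acting properly discontinuously.

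\tableofcontents

\section{Introduction}

A foam consists of finitely many compact surfaces, its patches, whose boundaries are attached to a common graph. Foams serve as world-sheets in topological field theory \cite{KR,N}. Their analytic version was introduced by Costa, Gusein-Zade and Natanzon \cite{CGN}. A Klein foam has Klein surfaces as patches and carries a non-constant dianalytic function. All its functions come from one Klein surface $K$ through a canonical morphism.

By \cite[Theorem 3.3]{CGN}, the Klein foams of one topological type form a connected space $\R^n/\Mod$, where $\Mod$ is a discrete group. The topological type in this theorem includes the surface $K$ and the canonical morphism, with its degree and all its ramification. The theorem does not say which topological foams occur, or how the spaces of different types fit together. Here we fix only the topological foam $\Omega$ and study the space $M(\Omega)$ of all Klein foams homeomorphic to it.

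In section \ref{s2} we prove that every normal topological foam has a Klein structure. Moreover, the space of all dianalytic structures can be pushed instantly into the set of Klein structures (Theorem \ref{dense}). Existence was known for strongly oriented foams \cite[Theorem 2.2]{CGN}. The later paper \cite{GN}, which describes Klein foams by real forms of Riemann surfaces, quotes this condition as being necessary too. Theorem \ref{dense} shows that no condition is needed.

In section \ref{s3} we prove the main result, Theorem \ref{main}. The space $M(\Omega)$ is always path connected. Suppose that $\Omega$ has at least two patches and that one of them is stable, that is, it has finitely many automorphisms preserving its corners. Then
$$
M(\Omega)\cong \ell^2_f/\Mod(\Omega).
$$
Here $\ell^2_f$ is the subspace of finite sequences in the Hilbert space $\ell^2$, and the mapping class group $\Mod(\Omega)$ acts properly discontinuously. The same homeomorphism identifies the moduli space of all dianalytic foams with $\ell^2/\Mod(\Omega)$. An example shows that stability cannot be omitted.

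The topology on $M(\Omega)$ is that of convergence of dianalytic structures. In subsection \ref{s3.1} we prove that it induces the topology of \cite{CGN} on every topological type. One could instead use the finer topology of the direct limit over the degree of a function. In subsection \ref{s3.2} we show that connectedness then fails, and that it is restored if functions are allowed to fold the edges. We do not determine the higher homotopy groups of the latter direct limit.

Two earlier results are close in spirit. For two discs glued along a circle, Klein foams include the fingerprints of lemniscates \cite{EKS,Y}. Ebenfelt, Khavinson and Shapiro proved that these are dense among circle diffeomorphisms. The space $\ell^2_f$ appears in a similar way as the local model for groups of piecewise linear homeomorphisms \cite{KW}. We recognize it by the criterion of West \cite{W}. The analytic input is a monotone interpolation lemma for families of real algebraic curves.

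\section{Foams}\label{s2}

\subsection{Topological and dianalytic foams}

We use the definitions of \cite{CGN}. A \textit{topological foam} is a triple $\Omega=(S,\Delta,\varphi)$ of the following kind:
\begin{itemize}
\item $S$ is a compact surface, whose components are called \textit{patches};
\item $\Delta$ is a finite graph, some edges of which may be isolated circles without vertices;
\item $\varphi:\partial S\to\Delta$ is a surjection which embeds each boundary circle, and no patch runs along an edge more than once.
\end{itemize}
The preimages of the vertices are called \textit{corners}. A foam is \textit{normal} if every vertex has a connected punctured neighbourhood in $S\cup_\varphi\Delta$. Normality is a part of the definition of a Klein foam. \textit{All our foams are normal and connected, with $\Delta\ne\emptyset$.} Therefore the patches can be ordered, starting from any one of them, so that each later patch shares an edge with an earlier one.

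Let $\hat S$ be the double of $S$ and $\sigma$ its involution. A \textit{dianalytic structure} $J$ on $S$ is a complex structure on $\hat S$ for which $\sigma$ is antiholomorphic \cite{AG}. The pair $(\Omega,J)$ is a \textit{dianalytic foam}. A meromorphic function $F$ on $\hat S$ is \textit{real} if $F\sigma=\overline F$. It is a \textit{function on the foam} if, in addition, $F|_{\partial S}=F_\Delta\varphi$ for a map $F_\Delta:\Delta\to\RP$. By continuity and normality, it suffices to check this outside a finite set. A function on a foam which is constant on one patch is constant.

We call $(\Omega,J)$ a \textit{weak Klein foam} if it has a non-constant function. The least degree of such a function $\hat S\to\CP$ is the \textit{degree} of the foam. It is a \textit{Klein foam} if $F$ can be chosen so that $F_\Delta$ is a local homeomorphism outside the vertices. This is the condition imposed on morphisms in \cite{CGN}. A weak Klein foam becomes a Klein foam after a subdivision of its edges. We treat both classes together.

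\subsection{Spaces of dianalytic structures}

Let $\cC=\cC(S)$ be the set of all dianalytic structures on the topological surface $S$. Fix a distance on $S$ and define a metric on $\cC$ by
$$
\rho(J,J')=\inf_q\Big(\log \mathrm{Dil}(q)+\max_{x\in S}\mathrm{dist}(x,q(x))\Big).
$$
Here $q:(S,J)\to(S,J')$ runs over quasiconformal homeomorphisms and $\mathrm{Dil}$ is the maximal dilatation. Thus $J_n\to J$ means that there are $q_n:(S,J)\to(S,J_n)$ with $q_n\to\id$ and $\mathrm{Dil}(q_n)\to1$.

After a small correction the maps $q_n$ fix any given finite set. Solving the Beltrami equation, one sees that a chart of $J$ is a locally uniform limit of charts of $J_n$, which are real on $\partial S$ if the given chart is. Hence the usual theorems on sequences of holomorphic functions apply when $J_n$ varies. We refer to \cite{LV} for convergence and compactness of quasiconformal maps. We also use that groups of homeomorphisms of compact surfaces are locally path connected \cite{HD}.

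The group $\Homeo(S)$ acts continuously on $\cC$ by pull-back. Let $G$ be the subgroup of homeomorphisms which cover a homeomorphism of $\Delta$ preserving the set of vertices. Let $\cK\subset\cK^w\subset\cC$ be the sets of Klein and of weak Klein structures on $\Omega$. The \textit{moduli spaces} of Klein foams and of weak Klein foams homeomorphic to $\Omega$ are
$$
M(\Omega)=\cK/G,\qquad M^w(\Omega)=\cK^w/G.
$$
The quotient maps are open, so convergent sequences lift to convergent sequences.

Let $X$ be a compact connected surface with boundary and $W\subset\partial X$ a finite set. The pair $(X,W)$ is \textit{stable} if $|W|>2\chi(X)$. Denote by $\Homeo_0(X,W)$ the group of homeomorphisms isotopic to the identity relative to $W$. We need Teichm\"uller's theorem in the following form.

\begin{lemma}\label{teich}
Let $(X,W)$ be stable and $m=|W|-3\chi(X)$. There is a family of structures $J_b$, $b\in\R^m$, such that $(b,g)\mapsto g^*J_b$ is a homeomorphism of $\R^m\times\Homeo_0(X,W)$ onto $\cC(X)$.
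\end{lemma}

\begin{proof}
Fix $J_0$ and identify $\R^m$ with the open unit ball in the space of real integrable holomorphic quadratic differentials on $\hat X\setminus W$. Let $J_b$ have the Beltrami coefficient $\|b\|\,\bar b/|b|$. By Teichm\"uller's theorem \cite{Ab,Ah} our map is bijective, and $b$ is a global coordinate for the topology of the Teichm\"uller metric.

Let $b_n\to b$, and let $t_n:(X,J_b)\to(X,J_{b_n})$ be the extremal maps in $\Homeo_0(X,W)$. Then $\mathrm{Dil}(t_n)\to1$. As self-maps of $(X,J_b)$, the $t_n^{-1}$ are uniformly quasiconformal, and their Beltrami coefficients tend to $0$ almost everywhere. By stability they form a relatively compact family. Any limit is a conformal element of $\Homeo_0(X,W)$, hence the identity. So $t_n\to\id$ and $J_{b_n}\to J_b$.

Conversely, let $g_n^*J_{b_n}\to g^*J_b$, with maps $q_n$ fixing $W$. For large $n$ the map $g_nq_ng^{-1}:(X,J_b)\to(X,J_{b_n})$ lies in $\Homeo_0(X,W)$, and its dilatation tends to $1$. Hence $b_n\to b$. The same compactness argument gives $t_n^{-1}g_nq_ng^{-1}\to\id$, so $g_n\to g$.
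\end{proof}

Choosing three boundary points on each patch, we see that $\cC$ is path connected.

For an effective $\sigma$-invariant divisor $D$ on $\hat S$, let $L_J(D)$ be the space of real meromorphic functions on $(\hat S,J)$ with poles bounded by $D$.

\begin{lemma}\label{bundle}
Suppose that on each component of $\hat S$ the degree of $D$ exceeds that of the canonical class. Then the spaces $L_J(D)$, with locally uniform convergence outside the support of $D$, form a vector bundle over $\cC$.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem they have the same dimension $r$. Let $\|F\|$ be the maximum of $|F|$ outside fixed small discs around the points of $D$. Suppose that $J_n\to J$, $F_n\in L_{J_n}(D)$ and $\|F_n\|=1$. Near a point of multiplicity $m$ apply the maximum principle to $z_n^mF_n$, where the $z_n$ are converging charts centred at this point. Montel's theorem then gives a subsequence converging to an element of $L_J(D)$ of norm $1$.

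Given $J_0$, choose $r$ points of $\partial S$ outside $D$ such that the evaluation $L_{J_0}(D)\to\R^r$ is bijective. By the compactness just proved, the evaluation $L_J(D)\to\R^r$ is injective for $J$ near $J_0$, and its inverse is continuous in $J$.
\end{proof}

For every $d$ fix a divisor $D_d$ of sufficiently large degree on each component. By the Riemann--Roch theorem, for any $J$, a real meromorphic function of degree at most $d$ is a quotient $s/t$ with $s,t\in L_J(D_d)$.

\begin{lemma}\label{limit}
Let $J_n\to J$, and let $F_n$ be a non-constant function of degree at most $d$ on the foam $(\Omega,J_n)$. After passing to a subsequence and composing with real M\"obius transformations, the $F_n$ converge, locally uniformly outside a finite set, to a non-constant function on $(\Omega,J)$.
\end{lemma}

\begin{proof}
Write $F_n=s_n/t_n$ and trivialize the bundle of Lemma \ref{bundle} near $J$, patch by patch. By a M\"obius transformation make $s_n,t_n$ orthonormal on the first patch. On each other patch rescale the pair $(s_n,t_n)$ to have norm $1$. Let $(s,t)$ be the limit of a subsequence. Then $F_n\to F=s/t$ outside $D_d$ and the common zeros of $s$ and $t$. The boundary values of $F$ factor through $\varphi$, since this holds outside a finite set. Finally, $F$ is non-constant on the first patch, and hence on all patches.
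\end{proof}

\subsection{Construction of Klein structures}\label{s2.3}

A \textit{frame} is a continuous map $\theta:\Delta\to\RP$ with two properties: the set $\theta^{-1}(\infty)$ is finite and contains the vertices, and each component of its complement is mapped homeomorphically onto $\R$. A frame is \textit{minimal} if every edge contains only one such component. Minimal frames exist, with any prescribed directions on the edges.

Let $\cK_\theta$ be the set of $J\in\cC$ for which $\theta\varphi$ extends to a meromorphic function on $\hat S$. Then $\cK_\theta\subset\cK^w$, and $\cK_\theta\subset\cK$ if $\theta$ is minimal.

Fix a frame $\theta$ and put $P=(\theta\varphi)^{-1}(\infty)$. The components of $\partial S\setminus P$ are called \textit{sides}. We identify each side $\alpha$ with $\R$ by $\theta\varphi$, and write $F_\alpha$ for the restriction of a map $F$ to $\alpha$.

Let $U$ be the group of homeomorphisms $u$ of $\partial S$ which preserve each side and its direction. Its elements are tuples of increasing homeomorphisms $u_\alpha$ of $\R$, so $U$ is convex. By monotonicity, convergence in $U$ is equivalent to pointwise convergence on $\mathbb Q$. Fix a collar $\partial S\times[0,1]$ and extend $u$ to a homeomorphism $\tilde u$ of $S$ by
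$$
\tilde u(x,t)=\big((1-t)u(x)+tx,\;t\big)
$$
in the collar and by the identity outside it. The map $u\mapsto\tilde u$ is continuous.

Let $\cF_J$ be the set of real meromorphic functions $F$ on $(\hat S,J)$ such that every $F_\alpha$ is an increasing homeomorphism of $\R$. This set is convex. Its elements need not be functions on the foam, but they become such after regluing. Indeed, the tuple $(F_\alpha)$ is an element $u_F\in U$. Put
$$
J^F=(\tilde u_F^{-1})^*J .
$$
The function $F\tilde u_F^{-1}$ is meromorphic for $J^F$ and equals $\theta\varphi$ on $\partial S$. Thus $J^F\in\cK_\theta$.

\begin{lemma}\label{interp}
Let $Y$ be a metrizable space and $y\mapsto J_y$ a continuous map to $\cC$. Let $Z_y\subset\R$ be finite sets such that $Z_{y'}\subset Z_y$ for all $y'$ in a neighbourhood of $y$. Then there are functions $F_y\in\cF_{J_y}$, of locally bounded degree, such that $u_{F_y}$ is continuous in $y$ and
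$$
(F_y)_\alpha(z)=z\quad\text{for all sides }\alpha\text{ and all }z\in Z_y .
$$
\end{lemma}

\begin{proof}
First fix $y_0$, and put $J=J_{y_0}$ and $V=(\theta\varphi)^{-1}(Z_{y_0})$. At a point $x\in P$ each of the two one-sided limits of $\theta\varphi$ is $+\infty$ or $-\infty$. Put $m_x=1$ if they differ and $m_x=2$ if they agree. Let $D=\sum m_x x$. Let the divisor $E$ consist of one pair of conjugate non-real points in each component of $\hat S$.

For large $n$ the Riemann--Roch theorem gives $F^0\in L_J(D+nE)$ with a pole of order $m_x$ at each $x\in P$ and with the same one-sided limits there as $\theta\varphi$. We differentiate along the sides, in their direction, with respect to a $J$-smooth length element on $\partial S$. The derivative of $F^0$ tends to $+\infty$ at the ends of each side. Hence there is a smooth function $\Phi$ on $\partial S\setminus P$ which equals $F^0$ near $P$, equals $\theta\varphi$ on $V$, and has derivative bounded below by a positive constant. The difference $\Phi-F^0$ is smooth on all of $\partial S$.

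The algebra $\mathcal A=\bigcup_nL_J(nE)$ is the coordinate ring of a smooth real affine curve whose real locus is the compact set $\partial S$. By the Weierstrass approximation theorem, $\mathcal A$ is dense in $C^1(\partial S)$. In particular, for $x\in V$ there is $v_x\in\mathcal A$ equal to $1$ at $x$ and to $0$ on the rest of $V$. Approximate $\Phi-F^0$ by an element of $\mathcal A$, and correct its values on $V$ by a small combination of the $v_x$. We get $v\in\mathcal A$ such that $F=F^0+v$ equals $\theta\varphi$ on $V$ and has positive derivative on every side. This solves the problem at $y_0$.

Next increase $n$ so that $v$ and all $v_x$ lie in $L_J(nE)$. By Lemma \ref{bundle}, $F$ and the $v_x$ extend to continuous families in $L_{J_y}(D+nE)$ and $L_{J_y}(nE)$ for $y$ near $y_0$. Add to the first family a combination of the others, with continuous coefficients vanishing at $y_0$, so that its values on $V$ do not depend on $y$. Call the result $F_y$.

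Use real charts $z_y$ converging to a chart of $J$ as $y\to y_0$. Away from $P$, the derivatives $dF_y/dz_y$ converge locally uniformly on $\partial S$. In charts centred at $x\in P$, the holomorphic functions $z_y^{m_x+1}dF_y/dz_y$ converge uniformly to a function which does not vanish near $x$. So, for $y$ close to $y_0$, the poles on $P$ keep their orders and signs, and $F_y$ increases on every side. Thus $F_y\in\cF_{J_y}$. Since $Z_y\subset Z_{y_0}$, this solves the problem near $y_0$.

The conditions on $F_y$ are convex. A locally finite partition of unity on $Y$ therefore combines the local solutions into a global one.
\end{proof}

From now on $z_1,z_2,\dots$ is an enumeration of $\mathbb Q$.

\begin{theorem}\label{dense}
For every foam $\Omega$ there is a homotopy $h_t:\cC\to\cC$, $t\in[0,1]$, with $h_0=\id$ and $h_t(\cC)\subset\cK$ for $t>0$. The Klein surfaces $(S,J)$ and $(S,h_t(J))$ are isomorphic by a map fixing the corners. In particular, $\cK$ and $\cK^w$ are non-empty and path connected.
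\end{theorem}

\begin{proof}
Take a minimal frame. Apply Lemma \ref{interp} to $Y=\cC\times(0,1]$, with $J_{(J,t)}=J$ and $Z_{(J,t)}=\{z_j: j\le 1/t\}$. Put $h_t(J)=J^F$, where $F=F_{(J,t)}$. The map $\tilde u_F$ is an isomorphism of $(S,J)$ onto $(S,J^F)$. On every side $u_F$ is monotone and fixes the points $z_j$ with $j\le1/t$. Hence $\tilde u_F\to\id$ and $\rho(J,h_t(J))\to0$ as $t\to0$, uniformly in $J$.

To join two points $J_0,J_1$ of $\cK$ or of $\cK^w$, take a path $J_y$ between them in $\cC$. Then concatenate the paths $h_t(J_0)$, $h_1(J_y)$ and $h_{1-t}(J_1)$.
\end{proof}

\section{Moduli spaces}\label{s3}

\subsection{Foams of one topological type}\label{s3.1}

This subsection and the next one compare our topology with two others. They are not used in the proof of Theorem \ref{main}.

By \cite[Theorem 2.1]{CGN}, a Klein foam $(\Omega,J)$ has a \textit{canonical morphism} $\phi$ to a Klein surface $(K,I)$, and the functions on the foam are exactly the pull-backs of the functions on $K$. Two Klein foams have the same \textit{topological type} if their canonical morphisms are topologically equivalent.

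Let $\Sigma\subset K$ consist of the critical values of $\phi$ and the images of the vertices. The foams of the same type as $(\Omega,J)$ are obtained by varying $I$ in $(\Omega,\phi^*I)$. Their set $M_\phi$ is topologized as a quotient of the Teichm\"uller space of $(K,\Sigma)$. This is the space $\R^n/\Mod$ of \cite{CGN}.

\begin{theorem}
The inclusion $M_\phi\to M(\Omega)$ is a topological embedding.
\end{theorem}

\begin{proof}
If the dilatation of $\id:(K,I)\to(K,I_n)$ tends to $1$, then $\phi^*I_n\to\phi^*I$. So the inclusion is continuous. Conversely, let $J_n\to J=\phi^*I$, where all $J_n$ have the type of $J$. Let $\phi_n:\hat S\to\hat K_n$ be their canonical morphisms. It suffices to find a subsequence converging to $J$ in $M_\phi$.

We claim that, along a subsequence, one can write $K_n=(K,I_n)$ so that $I_n\to I_\infty$ and the $\phi_n$ converge outside a finite set to a non-constant map $\phi_\infty$. If $\hat K$ has genus $0$, this is Lemma \ref{limit}. Otherwise give $\hat K_n$ the hyperbolic metric, or the flat metric of area $1$. The $\phi_n$ are equicontinuous. This follows from the Schwarz lemma in the first case, and from the mean value inequality for $|\phi_n'|^2$ in the second. They are onto, so the diameters of the $\hat K_n$ are bounded, and hence the lengths of closed geodesics are bounded below. The compactness theorem of Mahler and Mumford \cite{Mu} gives a limit of the $\hat K_n$. The Arzel\`a--Ascoli theorem gives limits of their involutions and of the $\phi_n$.

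The map $\phi_\infty$ pulls functions back to functions on $(\Omega,J)$, so it factors through $\phi$. But $\deg\phi_\infty\le\deg\phi_n=\deg\phi$. We may therefore assume that $\phi_\infty=\phi$ and $I_\infty=I$. As no degree is lost, the convergence is uniform.

The sets $\Sigma_n$ defined by $\phi_n$ converge to $\Sigma$ and have the same cardinality. Changing the identifications by homeomorphisms tending to the identity, we make $\Sigma_n=\Sigma$. Now $\phi_n$ and $\phi$ are uniformly close coverings, unramified outside $\Sigma$. Lifting one through the other gives $\phi_n=\phi g_n$, where $g_n\in\Homeo(S)$ and $g_n\to\id$.

For large $n$ the map $g_n$ fixes the corners, since it sends them into the finite set $\phi^{-1}(\Sigma)$. On a given edge, the homeomorphisms induced by $g_n$ from two patches differ by one which is close to the identity and preserves the finite fibres of $\phi$. It preserves their linear or cyclic order, so it is the identity. Thus $g_n\in G$ and $J_n=g_n^*\phi^*I_n$, with $I_n\to I$.
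\end{proof}

\subsection{Foams of bounded degree}\label{s3.2}

The degree along the paths of Theorem \ref{dense} may be unbounded. The next theorem shows that this cannot be avoided for Klein foams, but can be avoided for weak ones.

\begin{theorem}
{\rm(1)} For every $\Omega$, any two points of $M^w(\Omega)$ are joined by a path of bounded degree.

{\rm(2)} Let $\Omega$ consist of a torus with two holes and of two discs attached along its boundary circles. Then there are two points of $M(\Omega)$ which are not joined in $M(\Omega)$ by a path of bounded degree.
\end{theorem}

\begin{proof}
(1) Call two structures \textit{linked} if their classes are joined by such a path. First we show that, for any frame $\theta$, all points of the non-empty set $\cK_\theta$ are linked. Join $J_0,J_1\in\cK_\theta$ by a path $J_y$ in $\cC$ and take $F_y$ from Lemma \ref{interp}. The path $(J_y)^{F_y}$ has bounded degree. If $F$ is the meromorphic extension of $\theta\varphi$ for $J_0$, then the path $(J_0)^{(1-s)F+sF_0}$ links $J_0$ to $(J_0)^{F_0}$. The same applies to $J_1$.

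Fix a minimal frame $\theta_0$. We shall link a given $J\in\cK^w$ to $\cK_{\theta_0}$. Let $F$ be a non-constant function on $(\Omega,J)$. Let $C$ consist of its values at the critical points lying on $\partial S$ and at the points of $\theta_0^{-1}(\infty)$. After a M\"obius transformation, $C\subset\R$. The function $R(y)=\sum_{c\in C}(c-y)^{-1}$ maps each component of $\RP\setminus C$ homeomorphically onto $\R$. So $\theta=R\circ F_\Delta$ is a frame, $\theta^{-1}(\infty)\supset\theta_0^{-1}(\infty)$, and $J\in\cK_\theta$.

Change the sign of $\theta$ on those intervals where its direction is opposite to that of $\theta_0$, and call the new frame $\theta^+$. For $Q(y)=y^2-y^{-2}$ the map $Q\circ\theta=Q\circ\theta^+$ is a frame. The set $\cK_{Q\circ\theta}$ contains both $\cK_\theta$ and $\cK_{\theta^+}$. Hence we may assume that $J\in\cK_{\theta^+}$.

Let $F^0$ be the extension of $\theta^+\varphi$. From now on use the sides of $\theta_0$. By Lemma \ref{interp} there is $F^1\in\cF_J$ such that each $F^1_\alpha$ fixes the poles of $F^0_\alpha$. Put $F^s=(1-s)F^0+sF^1$. The poles of $F^0_\alpha$ cut $\alpha=\R$ into intervals which depend only on the edge under $\alpha$. On such an interval $T$ the function $F^s_\alpha$ increases. Its image is $\R$ for $s<1$ and is $T$ for $s=1$.

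Choose one side over each edge, and let $\alpha^*$ be the chosen side over the same edge as $\alpha$. Define $u^s\in U$ on $T\subset\alpha$ by
$$
u^s=(F^s_{\alpha^*}|_T)^{-1}\circ F^s_\alpha|_T .
$$
It is continuous in $s\in[0,1]$, and $u^0=\id$. For the structure $((\widetilde{u^s})^{-1})^*J$ the function $F^s\circ(\widetilde{u^s})^{-1}$ has boundary values $F^s_{\alpha^*}$, so it is a function on the foam. Its degree is bounded. At $s=1$ its boundary values differ from $\theta_0$ by an increasing reparametrization of each edge. So the path ends in the $G$-orbit of a point of $\cK_{\theta_0}$.

(2) Orient the two edges $e,e'$ as the boundary of the holed torus. Since one patch is a disc, $K$ is a disc for every $J\in\cK$. Thus $\phi$ is a function of least degree, and every function is $F=R\circ\phi$ with $R$ rational. In particular, $\phi$ is a covering on $e$ and on $e'$. We have
$$
\deg F|_e\cdot\deg F|_{e'}=(\deg R|_{\RP})^2\,\deg\phi|_e\cdot\deg\phi|_{e'} .
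$$
Hence the left side has the same sign $s(J)$ for all functions which are coverings on $e$ and $e'$. This sign is $G$-invariant. Both signs occur, because $\cK_\theta\ne\emptyset$ for every minimal frame $\theta$.

Let $J_n\to J$ in $\cK$, with bounded degree. Apply Lemma \ref{limit} to the canonical morphisms. Along a subsequence they have fixed directions on $e$ and $e'$, and their limit is monotone in the same directions. So $s(J_n)=s(J)$ along this subsequence. Hence $s$ is continuous on each set of bounded degree.
\end{proof}

\subsection{Moduli of dianalytic foams}\label{s3.3}

A foam is \textit{stable} if at least one patch, with its set of corners, is a stable pair. Thus a foam is unstable only if each of its patches is a disc with at most two corners, or an annulus or a M\"obius band without corners. In this subsection and the next one $\Omega$ is stable.

Let $G_0$ be the path component of the identity in $G$. The \textit{mapping class group} and the \textit{Teichm\"uller spaces} of $\Omega$ are
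$$
\Mod(\Omega)=G/G_0,\qquad \cT=\cK/G_0\ \subset\ \cT^w=\cK^w/G_0\ \subset\ \cD=\cC/G_0 .
$$

Fix a minimal frame $\theta$. Order the patches $S_1,\dots,S_p$ so that $S_1$ is stable and each later patch shares an edge with an earlier one. We say that an edge is \textit{led} by the first patch which runs along it. The corresponding side is \textit{leading}, and the other sides are \textit{trailing}. Let $\alpha^*$ be the leading side over the same edge as $\alpha$. The number $N$ of trailing sides is zero if and only if $p=1$.

Let $W_i\subset\partial S_i$ consist of the corners and of the points $0$, $1$, $\pm\infty$ of the trailing sides of $S_i$. All pairs $(S_i,W_i)$ are stable, since $|W_i|\ge3$ for $i>1$. Applied to each of them, Lemma \ref{teich} gives a family $J_b\in\cC$, where $b=(b_1,\dots,b_p)$ runs over a Euclidean space $B$.

Let $H$ be the group of increasing homeomorphisms of $\R$ fixing $0$ and $1$. We regard $H^N$ as the subgroup of those $k\in U$ for which $k_\alpha\in H$ on the trailing sides and $k_\alpha=\id$ on the leading ones.

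\begin{lemma}\label{coord}
The map $B\times H^N\to\cD$, $(b,k)\mapsto[\tilde k^*J_b]$, is a homeomorphism.
\end{lemma}

\begin{proof}
The map is continuous. To invert it, we must keep track of rotations of the circular edges. Let $\Gamma=\prod_e\Gamma_e$, where $\Gamma_e$ is the universal cover of the group of orientation preserving homeomorphisms of the edge $e$. For a segment this is the group itself. For a circle it is the group of increasing homeomorphisms of $\R$ commuting with the unit translation. Both are convex. So the collar formula assigns to $\gamma\in\Gamma$ an element $\tilde\gamma\in G_0$, continuously in $\gamma$. It is the identity on any patch on whose edges $\gamma$ is trivial.

Let $g\in\Homeo_0(S_i,W_i)$. Restrict an isotopy from $\id$ to $g$ to the edges led by $S_i$. This gives an element $\gamma_i(g)\in\Gamma$, trivial on the other edges. It does not depend on the isotopy. Indeed, the tracks of points under a loop of homeomorphisms are central in $\pi_1(S_i)$ and are freely homotopic to each other. Since $W_i\ne\emptyset$ or $\chi(S_i)<0$, they are trivial. A boundary circle missing $W_i$ has infinite order in $\pi_1(S_i)$, so the loop does not rotate it. Thus $\gamma_i$ is a continuous homomorphism. Note that $\gamma_i(\tilde k|_{S_i})=1$ for $k\in H^N$.

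Given $J\in\cC$, do the following for $i=1,\dots,p$ in turn. Write $J|_{S_i}=g_i^*J_{b_i}$ by Lemma \ref{teich}, and replace $J$ by $\tilde\gamma^*J$ with $\gamma=\gamma_i(g_i)^{-1}$. This does not change the earlier patches. We end with a structure $g^*J_b$ in the $G_0$-orbit of $J$ such that $\gamma_i(g|_{S_i})=1$ for all $i$. Then $k=g|_{\partial S}$ belongs to $H^N$, and $(b,k)$ depends continuously on $J$.

The homeomorphism $\tilde k^{-1}g$ is the identity on $\partial S$. It is joined to $\id$ by an isotopy whose restriction to each boundary circle is a contractible loop. Hence it is isotopic to $\id$ relative to $\partial S$, and it lies in $G_0$. So $[J]=[\tilde k^*J_b]$.

It remains to prove injectivity. Let $(\tilde k')^*J_{b'}=f^*\tilde k^*J_b$ with $f\in G_0$. An isotopy from $\id$ to $f$ in $G$ gives an element $\gamma\in\Gamma$. Suppose that $\gamma$ is trivial on the edges led by $S_1,\dots,S_{i-1}$. Then $f|_{S_i}\in\Homeo_0(S_i,W_i)$, and $\gamma_i(f|_{S_i})$ is the part of $\gamma$ on the edges led by $S_i$. Lemma \ref{teich} gives $b_i'=b_i$ and $\tilde k'=\tilde kf$ on $S_i$. Hence $\gamma_i(f|_{S_i})=1$. By induction $b'=b$ and $\gamma=1$, so $k'=k$.
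\end{proof}

From now on we identify $\cD$ with $B\times H^N$.

\begin{lemma}\label{reglue}
Let $J=\tilde k^*J_b$ and $F\in\cF_J$. Suppose that all $F_\alpha$ fix each point of a set $Z\supset\{0,1\}$. Then $[J^F]=(b,k')$, where $k'_\alpha=k_\alpha F_\alpha^{-1}F_{\alpha^*}$. In particular, $(b,k')\in\cT$ and $k'_\alpha=k_\alpha$ on $Z$.
\end{lemma}

\begin{proof}
Put $u=u_F$ and define $c\in U$ by $c_\alpha=u_{\alpha^*}$. Then $k'=ku^{-1}c\in H^N$, $\tilde c\in G_0$ and $\tilde c^*J^F=(\tilde k\tilde u^{-1}\tilde c)^*J_b$. The homeomorphism $(\tilde k')^{-1}\tilde k\tilde u^{-1}\tilde c$ is the identity on $\partial S$. Deforming $k$ and $u$ linearly to $\id$, we see that it lies in $G_0$.
\end{proof}

\begin{lemma}\label{proper}
The group $\Mod(\Omega)$ acts on $\cD$ properly discontinuously.
\end{lemma}

\begin{proof}
If $g\in G$ is close to $\id$, then for some $\gamma\in\Gamma$ close to $1$ the map $\tilde\gamma^{-1}g$ is close to $\id$ and fixes $\partial S$ pointwise. Hence $g\in G_0$, and $G_0$ is open in $G$. It is therefore enough to prove the following: if $J_n\to J$, $g_n\in G$ and $g_n^*J_n\to J'$, then a subsequence of $g_n$ converges in $G$.

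Let $q_n$ and $q_n'$ be the maps defining the two convergences, chosen to fix the corners. The maps $f_n=q_n^{-1}g_nq_n':(S,J')\to(S,J)$ are uniformly quasiconformal. We may assume that they all permute the patches and the corners in the same way. Since $S_1$ is stable, a subsequence of $f_n$, and hence of $g_n$, converges on $S_1$ to a homeomorphism.

Suppose that this holds on $S_1,\dots,S_{i-1}$. Then $g_n$ converges to an injective map on an edge which $S_i$ shares with these patches. So $f_n$ converges to an injective map on an arc of $\partial S_i$. Uniformly quasiconformal homeomorphisms between two closed surfaces which keep three given points apart form a relatively compact family. Thus a subsequence converges on $S_i$ too. The limit homeomorphism of $S$ lies in the closed subgroup $G$.
\end{proof}

\subsection{Compact families of Klein foams}

We use the following metric on $\cD$:
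$$
d\big((b,k),(b',k')\big)=|b-b'|+\sum_{j\ge1}2^{-j}\min\Big\{1,\ \max_\alpha|k_\alpha(z_j)-k'_\alpha(z_j)|\Big\}.
$$
Dimension means covering dimension. The classical theorems on it used below can be found in \cite{E}.

\begin{lemma}\label{sigma}
Each of $\cT$ and $\cT^w$ is a countable union of finite-dimensional compact sets.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of pairs $(b,F)$, where $F$ is a real meromorphic function on $(\hat S,J_b)$, non-constant on each component. Give it the topology of $B\times C(\hat S,\CP)$. It is separable and metrizable, and it is locally compact by Montel's theorem. So it is a countable union of compact sets. The degree of $F$ is bounded on each of them.

A point $(b,k)$ lies in $\cT^w$ if and only if, for some $(b,F)\in\mathcal H$,
\begin{equation}\label{eq}
F_\alpha k_\alpha=F_{\alpha^*}\quad\text{for all sides }\alpha .
\end{equation}
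The function $F$ determines $k$. Indeed, $k_\alpha$ must send the $j$-th point of each finite set $F_{\alpha^*}^{-1}(c)$ to the $j$-th point of $F_\alpha^{-1}(c)$. Let $\mathcal H^w\subset\mathcal H$ be the set of pairs for which \eqref{eq} has a solution $k\in H^N$.

Let a sequence in $\mathcal H^w$ converge to $(b,F)\in\mathcal H$. Along a subsequence the graphs of the solutions $k_\alpha$ converge to a monotone arc joining opposite corners of the square $[-\infty,\infty]^2$. On this arc $F_\alpha(y)=F_{\alpha^*}(x)$. Since $F$ is not constant on any interval, the arc contains no horizontal or vertical segment. So it is the graph of a solution. Hence $\mathcal H^w$ is closed, and the surjection $\mathcal H^w\to\cT^w$ is continuous.

The set $\cT$ is the image of the subset of $\mathcal H^w$ on which $F$ is locally injective along each open edge. This subset is also closed, because a limit of monotone maps which is constant on no interval is strictly monotone.

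It remains to prove that the image $A$ of a compact subset of $\mathcal H^w$ has finite dimension. Let $n$ bound the degree on this subset. Fix $b$ and let $A_b$ be the fibre of $A$ over $b$. The surface $(\hat S,J_b)$ is a real projective curve, and the sides are semialgebraic arcs on it. We can write $F=s/t$ with $(s,t)\in L_{J_b}(D_n)^2=\R^{2r}$, where $r$ does not depend on $b$.

By the description of $k$ above, the point $k_\alpha(z_j)$ of the arc $\alpha$ is a semialgebraic function of $(s,t)$. Semialgebraic maps do not raise dimension \cite[\S2.8]{BCR}. Therefore evaluation at $z_1,\dots,z_l$ maps $A_b$ onto a compact set of dimension at most $2r$. The fibres of this map have diameter at most $2^{-l}$. As $l$ is arbitrary, Alexandroff's theorem on $\varepsilon$-maps gives $\dim A_b\le2r$. By Hurewicz's theorem on dimension-lowering maps, $\dim A\le\dim B+2r$.
\end{proof}

\begin{lemma}\label{absorb}
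Let $N\ge1$. Let $A_0\subset A\subset\cD$ be finite-dimensional compact sets and $\varepsilon>0$. There is an embedding $f:A\to\cD$ which is the identity on $A_0$, maps $A\setminus A_0$ into $\cT$, and moves each point by less than $\varepsilon$.
\end{lemma}

\begin{proof}
We first record a point of $A$ in finitely many values of one gluing map. Then we pass to a Klein foam without changing these values.

Put $Y=A\setminus A_0$ and $r(a)=\min\{\varepsilon,d(a,A_0)\}$, with $r=\varepsilon$ if $A_0$ is empty. The compact sets
$$
Y_n=\{a\in A:\ 2^{-n-2}\varepsilon\le r(a)\le2^{-n}\varepsilon\},\qquad n\ge0,
$$
form a locally finite cover of $Y$. Fix a trailing side $\beta$. Choose pairwise disjoint sets $\Lambda_n\subset\{2,3,4,\dots\}$, each with $2\dim A+1$ elements. Write $a=(b,k)$.

By the Menger--N\"obeling theorem, the map $a\mapsto(k_\beta(z))_{z\in\Lambda_n}$ can be uniformly approximated by embeddings $(e_z)_{z\in\Lambda_n}$ of $A$. Write $e_z(a)=k_\beta(z+\delta_z(a))$. The functions $\delta_z$ are continuous and, by compactness of $A$, as small as we wish. Multiply them by a cut-off function equal to $1$ on $Y_n$ and to $0$ where $r\le2^{-n-3}\varepsilon$. Having done this for all $n$, put
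$$
k'_\beta(x)=k_\beta\Big(x+\sum_z\delta_z(a)\max\{0,\,1-2|x-z|\}\Big),
$$
and $k'_\alpha=k_\alpha$ for $\alpha\ne\beta$. At most one term of the sum is non-zero at any $x$. So we can take the $\delta_z$ small enough, for each $n$ separately, to have $k'_\beta\in H$ and $|k'_\beta-k_\beta|\le r(a)/6$ everywhere. The map $a\mapsto k'$ is continuous, and $a\mapsto k'_\beta|_{\Lambda_n}$ is injective on $Y_n$.

Apply Lemma \ref{interp} to the family $(\tilde k')^*J_b$, $a\in Y$, and to the finite sets
$$
Z_a=\{0,1\}\ \cup\ \{z_j:\ 2^{-j}\ge r(a)/12\}\ \cup\bigcup_{n:\ a\in Y_n}\Lambda_n .
$$
They satisfy its hypothesis, because they are defined by a locally finite family of closed conditions. By Lemma \ref{reglue} we get a continuous map $f:Y\to\cT$, $f(a)=(b,k'')$, with $k''=k'$ on $Z_a$. The distance from $(b,k'')$ to $(b,k')$ is less than $r(a)/6$. Hence
$$
d(f(a),a)<r(a)/3 .
$$
Thus $f(Y)$ misses $A_0$, and $f$ extends continuously by the identity on $A_0$.

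Suppose that $f(a)=f(a')$ with $a,a'\in Y$. Then
$$
|r(a)-r(a')|\le d(a,a')<\big(r(a)+r(a')\big)/3 .
$$
So $r(a)$ and $r(a')$ differ by a factor less than $2$, and $a,a'$ lie in a common $Y_n$. On $Y_n$ the values $k''_\beta|_{\Lambda_n}=k'_\beta|_{\Lambda_n}$ determine the point. Hence $a=a'$, and $f$ is an embedding.
\end{proof}

\subsection{Moduli of Klein foams}

We need two results of infinite-dimensional topology.
\begin{itemize}
\item (Anderson; see \cite{BP,Ke}.) The group of increasing homeomorphisms of $[0,1]$ is homeomorphic to $\ell^2$.
\item (West \cite{W}; see also \cite{BP}.) Let $X\subset\ell^2$ be a countable union of finite-dimensional compact sets. Suppose that for every finite-dimensional compact $A\subset\ell^2$, every compact $A_0\subset A\cap X$ and every $\varepsilon>0$ there is an embedding $A\to X$ which is the identity on $A_0$ and is $\varepsilon$-close to the inclusion. Then a homeomorphism of $\ell^2$ takes $X$ onto $\ell^2_f$.
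\end{itemize}

\begin{theorem}\label{main}
Let $\Omega$ be a connected normal topological foam.

{\rm(1)} The space $M(\Omega)$ of all Klein foams homeomorphic to $\Omega$ is non-empty and path connected.

{\rm(2)} Let $\Omega$ be stable, with at least two patches. Then the pair $(\cD,\cT)$ is homeomorphic to $(\ell^2,\ell^2_f)$, and
$$
M(\Omega)\cong\ell^2_f/\Mod(\Omega).
$$

{\rm(3)} Let $\Omega$ be stable, with one patch and $v$ corners. Then $\cT=\cD\cong\R^n$ for $n=v-3\chi(S)$, and $M(\Omega)\cong\R^n/\Mod(\Omega)$.

\noindent In {\rm(2)} and {\rm(3)} the action is properly discontinuous. The same statements hold for weak Klein foams.
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{dense}. By definition $M(\Omega)=\cT/\Mod(\Omega)$, and the action is properly discontinuous by Lemma \ref{proper}.

The group $H$ is a product of three groups of homeomorphisms of an interval. If $N\ge1$, Lemma \ref{coord} and Anderson's theorem give $\cD\cong B\times(\ell^2)^{3N}\cong\ell^2$. The approximation condition in West's theorem concerns a compact set $A$, so it does not depend on the choice of a metric. By Lemmas \ref{sigma} and \ref{absorb}, both $\cT$ and $\cT^w$ satisfy the hypotheses of that theorem. This proves (2).

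If there is one patch, then $N=0$ and $\cD=B=\R^n$. Lemmas \ref{interp} and \ref{reglue} show that each point of $B$ lies in $\cT$. This proves (3).
\end{proof}

Thus the Teichm\"uller space of Klein structures on a stable foam is contractible. If there are at least two patches, it is dense in $\cD$. However, $\cT^w$ is then meagre in $\cD$, so a generic dianalytic foam has only constant functions.

Stability cannot be omitted in (2). Let $\Omega$ consist of two discs glued along a circle. Glue two closed half-planes by the homeomorphism
$$
k_t(x)=x+\frac{x}{1+t^2x^2},\qquad t>0,
$$
of $\RP$. This is a Klein foam, with the function equal to $k_t$ on the first patch and to the identity on the second. All these foams are isomorphic, since $k_t(x)=k_1(tx)/t$. As $t\to\infty$ they converge to the foam glued by the identity. It is not isomorphic to them, because $k_1$ is not a M\"obius transformation. So $M(\Omega)$ has a non-closed point, and it is not a quotient of any Hausdorff space by a properly discontinuous action.

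\begin{thebibliography}{CGN}

\bibitem[Ab]{Ab} W. Abikoff, \textit{The real analytic theory of Teichm\"uller space}, Lecture Notes in Math. 820, Springer, 1980.

\bibitem[Ah]{Ah} L. V. Ahlfors, On quasiconformal mappings, J. Analyse Math. 3 (1953/54), 1--58.

\bibitem[AG]{AG} N. L. Alling, N. Greenleaf, \textit{Foundations of the theory of Klein surfaces}, Lecture Notes in Math. 219, Springer, 1971.

\bibitem[BP]{BP} C. Bessaga, A. Pe\l czy\'nski, \textit{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \textit{Real algebraic geometry}, Springer, 1998.

\bibitem[CGN]{CGN} A. F. Costa, S. M. Gusein-Zade, S. M. Natanzon, Klein foams, arXiv:1001.4781.

\bibitem[EKS]{EKS} P. Ebenfelt, D. Khavinson, H. S. Shapiro, Two-dimensional shapes and lemniscates, Contemp. Math. 553 (2011), 45--59.

\bibitem[E]{E} R. Engelking, \textit{Dimension theory}, North-Holland, 1978.

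\bibitem[GN]{GN} S. M. Gusein-Zade, S. M. Natanzon, Klein foams as families of real forms of Riemann surfaces, arXiv:1504.00047.

\bibitem[HD]{HD} M.-E. Hamstrom, E. Dyer, Regular mappings and the space of homeomorphisms on a 2-manifold, Duke Math. J. 25 (1958), 521--531.

\bibitem[Ke]{Ke} J. Keesling, Using flows to construct Hilbert space factors of function spaces, Trans. Amer. Math. Soc. 161 (1971), 1--24.

\bibitem[KW]{KW} J. Keesling, D. C. Wilson, The group of PL-homeomorphisms of a compact PL-manifold is an $l_2^f$-manifold, Trans. Amer. Math. Soc. 193 (1974), 249--256.

\bibitem[KR]{KR} M. Khovanov, L. Rozansky, Topological Landau--Ginzburg models on the world-sheet foam, Adv. Theor. Math. Phys. 11 (2007), 233--259.

\bibitem[LV]{LV} O. Lehto, K. I. Virtanen, \textit{Quasiconformal mappings in the plane}, Springer, 1973.

\bibitem[Mu]{Mu} D. Mumford, A remark on Mahler's compactness theorem, Proc. Amer. Math. Soc. 28 (1971), 289--294.

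\bibitem[N]{N} S. M. Natanzon, Cyclic foam topological field theories, J. Geom. Phys. 60 (2010), 874--883.

\bibitem[W]{W} J. E. West, The ambient homeomorphy of an incomplete subspace of infinite-dimensional Hilbert spaces, Pacific J. Math. 34 (1970), 257--267.

\bibitem[Y]{Y} M. Younsi, Shapes, fingerprints and rational lemniscates, arXiv:1406.3545.

\end{thebibliography}

\end{document}
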